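\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\Bohr}{Bohr}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\title[Roth's theorem for four variables]{A short proof of Behrend-shape bounds in Roth's theorem for four variables}
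\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that if $x+y+z=3w$ has only constant solutions in $A \subset \{1,\ldots,N\}$, where $N \geq 3$, then
\[ \abs{A} \leq \frac{N}{\exp\big(c(\log N/\log\log N)^{1/5}\big)} \]
for an absolute constant $c>0$. This contains the theorem of Schoen and Sisask, which has $(\log N)^{1/7}$ in the exponent.

The proof consists of a variance computation, a packing argument and a density increment. It needs no higher moments and no form of Chang's lemma, and its only Fourier analysis is one use of Parseval's identity.
\end{abstract}

\maketitle

\parindent 0mm
\parskip   3mm

\section{Introduction}

The purpose of this paper is to simplify the proof of a theorem of Schoen and Sisask \cite{SS} on sets of integers that avoid the equation
\begin{equation}\label{eqn:main}
x+y+z=3w.
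\end{equation}
We begin with the theorem and its history, and then describe the new proof and what it owes to earlier work.

\subsection*{Roth-type results}

Call a subset $A$ of an abelian group \emph{solution-free} if every solution to \eqref{eqn:main} in $A$ has $x=y=z=w$. A three-term progression $x,w,y$ gives the solution $(x,y,w,w)$, so by Roth's theorem \cite{roth} solution-free subsets of $[N] := \{1,\ldots,N\}$ have size $o(N)$. In the other direction, Behrend's construction \cite{behrend} gives solution-free sets of size\footnote{The letters $c$ and $C$ stand for positive absolute constants, which may change from one appearance to the next.} $N\exp(-C\sqrt{\log N})$.

Upper bounds of Behrend's shape were first proved by Schoen and Shkredov \cite{schoen-shkredov}, for equations in at least six variables, using the work of Croot and Sisask \cite{CS} and of Sanders \cite{sanders:bogolyubov}. The case of four variables came soon afterwards.

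\begin{theorem}[Schoen--Sisask \cite{SS}]\label{thm:SS}
If $N \geq 3$ and $A \subset [N]$ is solution-free, then
\[ \abs{A} \leq \frac{N}{\exp\big(c(\log N)^{1/7}\big)}. \]
\end{theorem}

Ko\'sciuszko \cite{kosciuszko} has since proved a counting version, and obtained exponents approaching $1/6$ for equations in many variables. Kelley and Meka \cite{KM} proved a bound of this shape for three-term progressions, with exponent $1/12$. This was raised to $1/9$ by Bloom and Sisask \cite{BS} and to $1/6-o(1)$ by Raghavan \cite{raghavan}, whose theorem therefore gives a second, harder, route to Theorem \ref{thm:SS}.

We prove the following, of which Theorem \ref{thm:SS} is an immediate consequence.

\begin{theorem}\label{thm:main}
If $N \geq 3$ and $A \subset [N]$ is solution-free, then
\[ \abs{A} \leq \frac{N}{\exp\big(c(\log N/\log\log N)^{1/5}\big)}. \]
\end{theorem}

\subsection*{The shape of the proof}

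The argument in \cite{SS} starts from the $L^p$-almost-periodicity theorem of \cite{CS}, with $p$ large, and passes to $L^\infty$. It then damps the small Fourier coefficients with a high convolution power, and controls the large ones with Sanders's local version \cite{sanders:structInSumsets} of Chang's lemma \cite{chang}. The outcome is applied on regular Bohr sets in two different ways, according to whether a certain sumset is large or small. The route through three-term progressions uses the same tools together with those of Kelley and Meka.

Very recently Fei \cite{fei} and, independently, Hosseini, Kelley and Lovett \cite{HKL} lowered the exponent in Sanders's Bogolyubov lemma from $4$ to $3$. Their main results concern sets that are dense in a whole group, and both proofs go through Chang's lemma.

Our proof is still a density increment on Bohr sets. It has three steps.

\emph{Sampling a power} (Lemma \ref{lemma:sampling}). We apply the sampling method of \cite{CS} to a high power of a convolution, for which a variance bound is enough. This idea is due to Hosseini, Kelley and Lovett \cite[Section 3.2]{HKL}, and our lemma is a local variant of theirs. It removes the need for $L^p$ estimates and convolution powers, and it is the source of the better exponent. The function they sample is found by solving a variational problem, whereas ours is an explicit truncated convolution.

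\emph{Packing in place of Chang's lemma} (Lemma \ref{lemma:packing}). We turn a large set of almost-periods into a Bohr set of them by a greedy argument, which rests on the disjointness of a set from one of its translates. It works relative to an arbitrary Bohr set of small radius, and involves no large spectra, dissociated sets or regularity.

\emph{One case in place of two} (Proposition \ref{prop:inc}). A solution-free set yields two disjoint sumsets inside one Bohr set, so one of them is small. That a small sumset gives a density increment goes back to \cite{sanders:bogolyubov, SS}, and splitting a set in two to exclude trivial solutions is a device found in \cite{schoen-shkredov, SS}. Working at slowly growing radii and averaging over two scales are ideas of Bourgain \cite{bourgain}, of which we need only very crude forms.

As far as we know, the packing argument, this use of truncation and the bound in Theorem \ref{thm:main} are new. None of the results cited above is used in the proof.

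Sections \ref{section:notation} and \ref{section:Bohr} fix notation and record two pigeonhole facts about Bohr sets. Section \ref{section:ap} contains the sampling and packing lemmas. We obtain the density increment in Section \ref{section:inc}, iterate it in Section \ref{section:iteration}, and close with some remarks in Section \ref{section:remarks}.

\section{Notation and preliminaries}\label{section:notation}

Throughout, $G$ is a finite abelian group with $\abs{G} \geq 3$, and $\Ghat$ is its group of characters. We write $3\cdot X := \{3x : x \in X\}$, and $\E_{x \in X}$ for the average over $X$. For $\phi : G \to \R$ and $t \in G$ we put
\[ \tau_t\phi(u) := \phi(u+t), \qquad \norm{\phi}^2 := \sum_{u \in G}\phi(u)^2. \]
Informally, $t$ is an \emph{almost-period} of $\phi$ if $\norm{\tau_t\phi-\phi}$ is small compared with $\norm{\phi}$.

\subsection*{Density along a set}

The quantity that we increment is the following.

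\begin{defn}
Let $A, B \subset G$, with $B$ non-empty. We say that $A$ is \emph{$\delta$-dense along $B$} if there is a $G$-valued random variable $\xi$ such that
\[ \PP(\xi+t \in A) \geq \delta \quad \text{for every $t \in B$.} \]
\end{defn}

For a subgroup $B$, this just says that $A$ has density at least $\delta$ on some coset. In general the property forces $\delta \leq 1$, and it is preserved if $A$ is translated or enlarged. If $X$ is non-empty and $B=-B$, then
\begin{equation}\label{eqn:trivialDense}
X \text{ is } \frac{\abs{X}}{\abs{X+B}}\text{-dense along } B.
\end{equation}
Indeed, we may take $\xi$ to be uniform on $X+B$, a set which contains $X-t$ for every $t \in B$.

\section{Two facts about Bohr sets}\label{section:Bohr}

For $\Gamma \subset \Ghat$ and $\rho \geq 0$, the \emph{Bohr set} of \emph{rank} $\abs{\Gamma}$ and \emph{radius} $\rho$ is
\[ \Bohr(\Gamma,\rho) := \{ x \in G : \abs{\gamma(x)-1} \leq \rho \text{ for all } \gamma \in \Gamma \}. \]
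It is symmetric and contains $0$, and by the triangle inequality
\[ \Bohr(\Gamma,\rho)+\Bohr(\Gamma,\rho') \subset \Bohr(\Gamma,\rho+\rho'). \]
If $3$ does not divide $\abs{G}$, then $x \mapsto 3x$ is an automorphism, so $3\cdot\Bohr(\Gamma,\rho)$ is a Bohr set of the same rank and radius.

\begin{lemma}\label{lemma:size}
If $0<\rho \leq 1/2$, then $\abs{\Bohr(\Gamma,\rho)} \geq (\rho/7)^{\abs{\Gamma}}\abs{G}$.
\end{lemma}
\begin{proof}
Cut the unit circle into at most $7/\rho$ arcs of length at most $\rho$. There is a set of at least $(\rho/7)^{\abs{\Gamma}}\abs{G}$ points that each $\gamma \in \Gamma$ maps into a single arc, and all differences of these points lie in the Bohr set.
\end{proof}

For the rest of the paper we put $Q := \lceil 200\log\abs{G} \rceil$, so that $1.01^Q > \abs{G}$.

\begin{lemma}\label{lemma:slow}
For any $\Gamma$ and $\rho>0$ there is an $r \in [\rho/Q,\rho]$ such that
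\[ \abs{\Bohr(\Gamma,r+\rho/Q)} \leq 1.01\abs{\Bohr(\Gamma,r)}. \]
\end{lemma}
\begin{proof}
If this failed for each of $r=\rho/Q, 2\rho/Q, \ldots, \rho$, then $\Bohr(\Gamma,\rho+\rho/Q)$ would have more than $1.01^Q$ elements.
\end{proof}

\section{$L^2$-almost-periodicity relative to Bohr sets}\label{section:ap}

Given a convolution $g$, we construct a function that lives where $g$ is large and has many almost-periods. We then show that any function with many almost-periods has a Bohr set of them. In both statements, a set $T$ counts as large relative to $B$ if $\abs{T+B}/\abs{T}$ is not too big.

\subsection*{Many almost-periods, by sampling}

\begin{lemma}\label{lemma:sampling}
Let $K \geq 2$, and let $X,Y,B \subset G$ be non-empty, with $B=-B$ and $\abs{Y+B} \leq K\abs{Y}$. Let $\psi : G \to [0,1]$, put $g(u) := \E_{y \in Y}\,\psi(u+y)$, and suppose that
\[ \sum_{u \in G}\psi(u) \leq K\abs{X} \quad\text{and}\quad \E_{x \in X}\, g(x) \geq \tfrac12. \]
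Then there are a function $\phi : G \to \R$ with $\norm{\phi}=1$, vanishing wherever $g \leq 2/5$, and a non-empty set $T \subset G$ with $\abs{T+B} \leq \exp(C\log^3 K)\abs{T}$, such that
\begin{equation}\label{eqn:periods}
\norm{\tau_s\phi-\tau_{s'}\phi} \leq \tfrac{1}{100} \quad\text{for all $s,s' \in T$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $k := \lceil C\log^2 K\rceil$ and $\theta := 10^{-3}k^{-1/2}$, and define
\[ F := (1+\theta g)^k, \qquad h := (1+\tfrac25\theta)^k, \qquad \phi := \max(F-h,0). \]
Then $\phi$ vanishes wherever $g \leq 2/5$. We shall normalise it at the end. If $C$ is large enough then
\[ (1+\tfrac12\theta)^k/h \geq (1+\tfrac{1}{14}\theta)^k \geq 2^{\theta k/14} \geq K+1, \]
so by convexity $\E_{x \in X}\,\phi(x) \geq (1+\tfrac12\theta)^k-h \geq Kh$. In particular $\phi \neq 0$. Since $\sum g = \sum\psi \leq K\abs{X}$, Cauchy--Schwarz gives $\norm{\phi}^2 \geq K^2h^2\abs{X} \geq h^2\sum g$. As $F \leq \phi+h$ and $g \leq 1$, it follows that
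\begin{equation}\label{eqn:weight}
\sum_{u \in G} g(u)F(u)^2 \leq 2\norm{\phi}^2+2h^2\sum_{u \in G} g(u) \leq 4\norm{\phi}^2.
\end{equation}

Next we approximate $\phi$ by sampling. For $\by \in G^k$ put
\[ F_\by(u) := \prod_{i=1}^k\big(1+\theta\psi(u+y_i)\big), \qquad \phi_\by := \max(F_\by-h,0). \]
Fix $u$ and choose $\by$ uniformly from $Y^k$. The $k$ factors are independent, with mean $1+\theta g(u)$. Because $\psi^2 \leq \psi$, each has second moment at most
\[ 1+2\theta g(u)+\theta^2g(u) \leq \big(1+\theta g(u)\big)^2\big(1+\theta^2g(u)\big). \]
Hence $F_\by(u)$ has mean $F(u)$ and variance at most
\[ \big((1+\theta^2g(u))^k-1\big)F(u)^2 \leq 2\theta^2k\,g(u)F(u)^2. \]
Now $\abs{\phi_\by-\phi} \leq \abs{F_\by-F}$ and $\theta^2k=10^{-6}$, so summing over $u$ and using \eqref{eqn:weight} gives
\[ \E_{\by \in Y^k}\norm{\phi_\by-\phi}^2 \leq 8\cdot10^{-6}\norm{\phi}^2. \]
Call $\by$ \emph{good} if $\by \in Y^k$ and $\norm{\phi_\by-\phi} \leq \norm{\phi}/250$. By Markov's inequality there are at least $\abs{Y}^k/2$ good tuples.

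Finally, for $\bz \in G^k$ let $T_\bz$ be the set of $s \in G$ for which $\bz-s := (z_1-s,\ldots,z_k-s)$ is good. A given $s$ lies in $T_\bz$ for at least $\abs{Y}^k/2$ tuples $\bz$. It lies in $T_\bz+B$ for at most $\abs{Y+B}^k$ tuples, since this requires $\bz-s \in (Y+B)^k$. Thus
\[ \sum_\bz\abs{T_\bz+B} \leq 2K^k\sum_\bz\abs{T_\bz}, \]
and some non-empty $T := T_\bz$ satisfies $\abs{T+B} \leq 2K^k\abs{T} \leq \exp(C\log^3K)\abs{T}$. For $s \in T$ we have $\phi_\bz=\tau_s\phi_{\bz-s}$, and so $\norm{\phi_\bz-\tau_s\phi} \leq \norm{\phi}/250$. After dividing $\phi$ by its norm, we get \eqref{eqn:periods} from the triangle inequality.
\end{proof}

\subsection*{A Bohr set of almost-periods, by packing}

If some $t$ in a narrow Bohr set is not an almost-period, then some character varies much more under translation by $t$ than it does on most of $T$. Adding this character to the Bohr set halves $T+B$ at the cost of a quarter of $T$, which cannot happen many times.

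\begin{lemma}\label{lemma:packing}
Let $B$ be a Bohr set of rank $d$ and radius $\rho \in (0,1/20]$, and let $m$ be a positive integer. Suppose that $\phi : G \to \R$ and $T \subset G$ satisfy $\norm{\phi}=1$, \eqref{eqn:periods} and
\[ \abs{T+B}<(3/2)^m\abs{T}. \]
Then there is a Bohr set $B'$ of rank at most $d+m$ and radius $\rho/m$ such that
\[ \norm{\tau_t\phi-\phi} \leq \tfrac14 \quad\text{for all $t \in B'$.} \]
\end{lemma}
\begin{proof}
Put $\lambda(\gamma) := \abs{G}^{-1}\abs{\sum_u\phi(u)\overline{\gamma(u)}}^2$. By Parseval's identity, $\lambda$ is a probability measure on $\Ghat$ and
\begin{equation}\label{eqn:parseval}
\norm{\tau_s\phi-\tau_{s'}\phi}^2=\sum_{\gamma \in \Ghat}\lambda(\gamma)\abs{\gamma(s)-\gamma(s')}^2 \quad\text{for all $s,s' \in G$.}
\end{equation}
Write $\rho_j := (1-j/m)\rho$. Take the largest $j \in \{0,\ldots,m\}$ for which there are a non-empty $S \subset T$ and a set $\Gamma$ of at most $d+j$ characters with
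\begin{equation}\label{eqn:extremal}
\abs{S+\Bohr(\Gamma,\rho_j)}<(3/2)^{m-j}\abs{S}.
\end{equation}
The value $j=0$ qualifies by hypothesis, and $j=m$ plainly does not, so $0 \leq j<m$. We claim that $B' := \Bohr(\Gamma,\rho/m)$ has the required property.

Suppose instead that $\norm{\tau_t\phi-\phi}>1/4$ for some $t \in B'$, and fix $s_0 \in S$. By \eqref{eqn:parseval} and \eqref{eqn:periods},
\[ \sum_{\gamma \in \Ghat}\lambda(\gamma)\Big(\abs{\gamma(t)-1}^2-64\,\E_{s \in S}\abs{\gamma(s)-\gamma(s_0)}^2\Big)>\frac1{16}-\frac{64}{10^4}>\frac1{25}. \]
So there is a character $\gamma$ for which $\eta := \abs{\gamma(t)-1}$ satisfies
\[ \eta>\tfrac15 \quad\text{and}\quad \E_{s \in S}\abs{\gamma(s)-\gamma(s_0)}^2 \leq \eta^2/64. \]
By Markov's inequality, the set $S' := \{s \in S : \abs{\gamma(s)-\gamma(s_0)} \leq \eta/4\}$ has at least $\frac34\abs{S}$ elements. Let
\[ E := S'+\Bohr(\Gamma\cup\{\gamma\},\rho_{j+1}). \]
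Every $x \in E$ has $\abs{\gamma(x)-\gamma(s_0)} \leq \eta/4+\rho<\eta/2$, whereas $\abs{\gamma(x+t)-\gamma(x)}=\eta$. Therefore $E$ and $E+t$ are disjoint. Both lie in $S+\Bohr(\Gamma,\rho_j)$, so \eqref{eqn:extremal} gives
\[ \abs{E}<\tfrac12(3/2)^{m-j}\abs{S} \leq (3/2)^{m-j-1}\abs{S'}. \]
This contradicts the maximality of $j$.
\end{proof}

\section{Density increments along Bohr sets}\label{section:inc}

Here is the statement that we shall iterate.

\begin{proposition}\label{prop:inc}
Suppose that $3$ does not divide $\abs{G}$. Let $A \subset G$ be solution-free and $\delta$-dense along $\Bohr(\Gamma,\rho)$, where $\delta>0$ and $0<\rho \leq 1/20$, and assume that
\begin{equation}\label{eqn:room}
\abs{\Bohr(\Gamma,\rho/3Q^2)} \geq 2/\delta.
\end{equation}
Then $A$ is $1.1\delta$-dense along a Bohr set of rank at most $\abs{\Gamma}+C\log^3(2/\delta)$ and radius between $\rho/Q^C$ and $\rho$.
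\end{proposition}

We first show that a small sumset gives an increment, and then find a small sumset.

\subsection*{Using a small sumset}

The next lemma says that, at the cost of a factor $3/4$, the observation \eqref{eqn:trivialDense} extends from $X+B$ to $X+Y$ for any $Y$ that is large relative to $B$.

\begin{lemma}\label{lemma:small}
Let $K \geq 2$, and let $B$ be a Bohr set of rank $d$ and radius $\rho \in (0,1/20]$. Let $X,Y \subset G$ be non-empty, with $\abs{X+Y} \leq K\abs{X}$ and $\abs{Y+B} \leq K\abs{Y}$, and put $a := \abs{X}/\abs{X+Y}$. Then $X$ is $\frac34a$-dense along a Bohr set of rank at most $d+m$ and radius $\rho/m$, for some positive integer $m \leq C\log^3K$.
\end{lemma}
\begin{proof}
The function $f(v) := \E_{y \in Y}1_X(v-y)$ is supported on $X+Y$ and has sum $\abs{X}$. We truncate it at twice its average on this set, putting
\[ \psi := \min(f/2a,1), \qquad g(u) := \E_{y \in Y}\,\psi(u+y). \]
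Then $\sum\psi \leq \abs{X+Y} \leq K\abs{X}$. Also $f\psi \geq f-a/2$ everywhere: this is clear where $f \geq 2a$, and elsewhere it says that $(f-a)^2 \geq 0$. Hence
\[ \sum_{x \in X}g(x)=\sum_{v \in X+Y}f(v)\psi(v) \geq \abs{X}-\tfrac12a\abs{X+Y}=\tfrac12\abs{X}. \]
We may therefore apply Lemma \ref{lemma:sampling}, and then Lemma \ref{lemma:packing} with some $m \leq C\log^3K$. We obtain a function $\phi$ of norm $1$, vanishing wherever $g \leq 2/5$, and a Bohr set $B'$ of the stated rank and radius with $\norm{\tau_t\phi-\phi} \leq 1/4$ for all $t \in B'$.

Choose $u \in G$ with probability $\phi(u)^2$, choose $y,y' \in Y$ uniformly, all independently, and set $\xi := u+y-y'$. Fix $t \in B'$. Then
\[ \PP\big(g(u+t) \leq \tfrac25\big) \leq \sum_{v \,:\, \phi(v+t)=0}\phi(v)^2 \leq \norm{\tau_t\phi-\phi}^2 \leq \tfrac1{16}. \]
Since $f \geq 2a\psi$, we conclude that
\[ \PP(\xi+t \in X)=\E\, f(u+t+y) \geq 2a\,\E\, g(u+t) \geq 2a\cdot\tfrac25\cdot\tfrac{15}{16}=\tfrac34a. \qedhere \]
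\end{proof}

\begin{remark}
It is more usual to sample the indicator function of $X+Y$, but here that would only show that $X+Y$ is dense along $B'$. The truncation $\psi$ is bounded, which keeps the variance small, and it is dominated by $f/2a$, which carries the conclusion back to $X$.
\end{remark}

\subsection*{Finding a small sumset}

\begin{proof}[Proof of Proposition \ref{prop:inc}]
Write $B(r) := \Bohr(\Gamma,r)$. Two applications of Lemma \ref{lemma:slow} give $r_1 \in [\rho/Q,\rho]$ and $r_2 \in [\rho/3Q^2,\rho/3Q]$ such that
\begin{equation}\label{eqn:scales}
\abs{B(r_1+\rho/Q)} \leq 1.01\abs{B(r_1)}, \qquad \abs{B(r_2+\rho/3Q^2)} \leq 1.01\abs{B(r_2)}.
\end{equation}
Put $B_1 := B(r_1)$, $B_2 := B(r_2)$ and $B_3 := B(\rho/3Q^2)$. Then $B_3 \subset B_2 \subset B_1 \subset B(\rho)$, and $\abs{B_i+B_3} \leq 1.01\abs{B_i}$ for $i=1,2$.

Let $\alpha_i(u) := \abs{A\cap(u+B_i)}/\abs{B_i}$. If $\alpha_i(u) \geq 1.12\delta$ for some $u$ and some $i \in \{1,2\}$, then \eqref{eqn:trivialDense}, applied to $A\cap(u+B_i)$, shows that $A$ is $1.1\delta$-dense along $B_3$, and we are done. So assume that this never happens. If $\xi$ witnesses that $A$ is $\delta$-dense along $B(\rho)$, then $\E\big(\alpha_1(\xi)+\alpha_2(\xi)\big) \geq 2\delta$. Hence there is a point $u$ with $\alpha_1(u)+\alpha_2(u) \geq 2\delta$, and so with
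\[ \alpha_1(u) \geq 0.88\delta \quad\text{and}\quad \alpha_2(u) \geq 0.88\delta. \]
Translating $A$ affects neither the hypotheses nor the conclusion, so we may assume that $u=0$.

Let $X := A\cap B_1$. By \eqref{eqn:room} the set $A\cap B_2$ has at least two elements, so it can be split into disjoint parts $Z$ and $W$, each of size at least $\frac13\abs{A\cap B_2} \geq \frac14\delta\abs{B_2}$. The sets
\[ X+Z \quad\text{and}\quad 3\cdot W-X \]
are disjoint, since a common element would give a solution to \eqref{eqn:main} in $A$ with $z \neq w$. Both lie in $B(r_1+\rho/Q)$, so by \eqref{eqn:scales} one of them has size at most $0.505\abs{B_1} \leq 0.6\abs{X}/\delta$. Accordingly, let $(Y,B)$ be either $(Z,B_3)$ or $(-3\cdot W,\,3\cdot B_3)$. Then $B$ is a Bohr set of rank $\abs{\Gamma}$ and radius $\rho/3Q^2$, and
\[ \abs{X+Y} \leq 0.6\abs{X}/\delta, \qquad \abs{Y+B} \leq \abs{B_2+B_3} \leq 5\abs{Y}/\delta. \]
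By Lemma \ref{lemma:small} with $K=5/\delta$, the set $X$, and hence $A$, is $1.25\delta$-dense along a Bohr set of rank at most $\abs{\Gamma}+m$ and radius $\rho/3Q^2m$, where $m \leq C\log^3(2/\delta)$. Finally $2/\delta \leq \abs{G}$ by \eqref{eqn:room}, so $3Q^2m \leq Q^C$.
\end{proof}

\section{The iteration}\label{section:iteration}

As in \cite{SS}, the result holds in any finite abelian group of order coprime to $3$.

\begin{theorem}\label{thm:group}
Suppose that $3$ does not divide $\abs{G}$, and let $A \subset G$ be solution-free. Then
\[ \abs{A} \leq \frac{2\abs{G}}{\exp\big(c(\log\abs{G}/\log\log\abs{G})^{1/5}\big)}. \]
\end{theorem}
\begin{proof}
We may assume that $\alpha := \abs{A}/\abs{G}$ is positive; put $L := \log(2/\alpha)$. By \eqref{eqn:trivialDense}, $A$ is $\alpha$-dense along $G=\Bohr(\varnothing,1/20)$. Starting from here, apply Proposition \ref{prop:inc} for as long as \eqref{eqn:room} holds. After $j$ steps we have $\delta=1.1^j\alpha$, and $\delta$ cannot exceed $1$, so the process stops after at most $11L$ steps. At that point we have a set $\Gamma$ and a radius $\rho \leq 1/20$ with
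\begin{equation}\label{eqn:end}
\abs{\Gamma} \leq CL^4, \qquad \rho \geq Q^{-CL}, \qquad \abs{\Bohr(\Gamma,\rho/3Q^2)}<2/\alpha.
\end{equation}
By Lemma \ref{lemma:size},
\[ \log\abs{G} \leq L+\abs{\Gamma}\log(21Q^2/\rho) \leq CL^5\log Q. \]
Since $\log Q \leq C\log\log\abs{G}$, this is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Regard $A$ as a subset of $G=\Z/(3N+1)\Z$. It remains solution-free, because $\abs{x+y+z-3w}<3N+1$ for $x,y,z,w \in [N]$. Theorem \ref{thm:group} now gives the bound with an extra factor of at most $8$, which for large $N$ is absorbed by decreasing $c$. For the finitely many remaining $N \geq 3$ we have $\abs{A} \leq N-1$, as $1+2+3=3\cdot2$, and it suffices to decrease $c$ once more.
\end{proof}

\section{Concluding remarks}\label{section:remarks}

\subsection*{The exponent}
The five powers of $L$ arise as follows. Each step uses $O(L^2)$ samples, each costing a factor $e^{O(L)}$, and so adds $O(L^3)$ to the rank. The number of steps is $O(L)$, which contributes one power through the final rank and one through the final radius. In \cite{SS} each step adds $O(L^4)$ to the rank and shrinks the radius by a power of $\alpha$, and these account for the two further powers there.

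\subsection*{Finite fields}
Let $G=\F_q^n$ have characteristic $p \neq 3$. A Bohr set of rank $d$ contains the common kernel of its characters, which has index at most $p^d$. Using this in \eqref{eqn:end} in place of Lemma \ref{lemma:size} gives $\alpha \leq 2\exp(-cn^{1/4})$, where \cite{SS} has $n^{1/5}$. In this setting, however, the polynomial method \cite{EG} does far better.

\subsection*{Structures in sumsets}
The paper \cite{SS} also finds long progressions and subspaces in $A+A+A$. Those results are proved by a separate argument, which needs almost-periodicity with a much smaller exceptional set than ours, and we have not considered them here.

\end{document}
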